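# Traveling solitons in the damped driven nonlinear Schrödinger equation: existence at every damping and stable motion with weak diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation has shown that damped, parametrically driven solitons can form complexes that travel at constant speed. All the complexes found were unstable. We prove that traveling solitons exist for every damping coefficient. Their number grows without bound as the drive approaches the instability threshold of the background, and their velocities obey an explicit law. We then prove that an additional agent can sustain stable motion. With weak damping and weak diffusion, there are asymptotically stable traveling complexes of any number $N\ge3$ of solitons. At any fixed damping, the same holds with arbitrarily weak diffusion and cubic gain.

## I. Introduction

A weakly nonlinear wave that loses energy and is pumped at twice its frequency is described by

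$$i\psi_t+\psi_{xx}+2|\psi|^2\psi-\psi=h\overline\psi-i\gamma\psi,\qquad h,\gamma>0. \tag{1}$$

Applications include Faraday resonance [1] and magnetization waves in ferromagnets [2]. The field momentum satisfies $\dot P=-2\gamma P$, so a uniformly moving solitary wave must have $P=0$.

Barashenkov and Zemlyanaya [3] discovered that this constraint permits nonzero velocities. They derived continuability conditions, located solutions meeting them numerically, and followed branches of traveling complexes at moderate damping. Every branch was unstable. They suggested that Ginzburg–Landau terms might make the motion stable. The simplest such terms give

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi-\psi=h\overline\psi-i\gamma\psi+ic\psi_{xx}+ig|\psi|^2\psi. \tag{2}$$

Here $c>0$ is diffusion, $g<0$ is nonlinear damping, and $g>0$ is cubic gain.

Stable moving solitons have been found in undamped driven equations [4,5], and recent studies with fractional and quartic dispersion also treat motion only for $\gamma=0$ [6]. For Eq. (2), stable standing pulses and multipulses are known numerically [7] and analytically [8]. Stable standing multisolitons have also been constructed rigorously under external driving [9]. Stable drifting pulses have been computed in other models, including the quintic Ginzburg–Landau equation [10] and a Kerr resonator with normal dispersion [11]. We know of no existence proof for traveling solitons of Eq. (1), and of no construction of stable traveling solitons of Eq. (2) near the Schrödinger limit.

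This paper supplies both, using two different limits. In Section III we study Eq. (1) just below the threshold $h_c=\sqrt{1+\gamma^2}$. For every $\gamma>0$ we obtain at least $\mathrm{const}\cdot(h_c-h)^{-1/2}$ traveling solitons. In each, one narrow soliton moves behind a train of broad ones.

In Section IV we study Eq. (2) near the fold at which the standing soliton is born. We derive a criterion under which unequally spaced solitons form a stable complex with nonzero velocity. Section V verifies the criterion analytically, and Section VI collects the conclusions.

The second construction draws on several established ideas: binding by oscillatory tails [12], weak-interaction reductions [13] and their use near a fold [14], and the drift of asymmetric states in nonvariational systems [15]. At leading order, the forces between identical solitons cancel in pairs and give no drift. We compute the next order and prove that it does not vanish.

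## II. Mathematical preliminaries

For $\gamma<h<h_c$, Eq. (1) has the standing solitons

$$\psi_\pm=e^{-i\theta_\pm}A_\pm\operatorname{sech}A_\pm x,\qquad A_\pm^2=1\pm\sqrt{h^2-\gamma^2},$$

where $\theta_+=\frac12\arcsin(\gamma/h)$ and $\theta_-=\frac\pi2-\theta_+$.

We identify $\mathbb C$ with $\mathbb R^2$. Multiplication by $i$ and complex conjugation become real matrices $J$ and $\mathcal C$. The $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Real operators are complexified when we discuss spectra.

Put $\phi=\operatorname{sech}x$ and

$$L_0=-\partial^2+1-2\phi^2,\qquad L_1=-\partial^2+1-6\phi^2 .$$

Their kernels are spanned by $\phi$ and $\phi'$ respectively, and $L_0(x\phi)=-2\phi'$, $L_1(x\phi)'=-2\phi$. We use the following known facts [8,16] about the linearization $\mathcal A(p,q)=(L_0q,-L_1p)$ at the unperturbed soliton. Its spectrum is $\{0\}\cup\{is:s\in\mathbb R,\ |s|\ge1\}$. Zero is its only eigenvalue, and the generalized kernel is spanned by

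$$((x\phi)',0),\quad(0,\phi),\quad(\phi',0),\quad(0,x\phi). \tag{3}$$

We call a traveling wave $\psi_0(x-Vt)$ *asymptotically stable* if every solution that starts sufficiently close to $\psi_0$ in $H^1$ exists for all $t>0$ and satisfies

$$\|\psi(\cdot,t)-\psi_0(\cdot-Vt-x_0)\|_{H^1}\le Ce^{-t/C}\|\psi(\cdot,0)-\psi_0\|_{H^1}$$

for some shift $x_0$. For $c>0$, Eq. (2) is a semilinear parabolic system. A wave is then asymptotically stable if its comoving linearization has an algebraically simple zero eigenvalue and the remaining spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\mathrm{const}<0$ [17].

The essential spectrum of the linearization of (2) about a standing soliton is

$$\lambda=-\gamma-cs^2\pm\sqrt{h^2-(1+s^2)^2},\qquad s\in\mathbb R .$$

For $h<h_c$ it lies strictly to the left of the imaginary axis.

## III. Traveling solitons at arbitrary damping

**Theorem 1.** *Let $\gamma>0$ and $0<\varepsilon<1$. There are $C>0$ and $h_0<h_c$ such that, for every $h\in(h_0,h_c)$ and every integer $1\le n\le C/A_-$, Eq. (1) has a nonzero exponentially localized traveling wave whose velocity satisfies*

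$$V_n=\frac{8\gamma\,nA_-^3}{3\pi^2(1+\gamma^2)}\,(1+\varepsilon_n),\qquad|\varepsilon_n|<\varepsilon. \tag{4}$$

*The velocities $V_n$ are pairwise distinct.*

Since $A_-^2\sim h_c(h_c-h)$, this gives the count stated in the Introduction. The $n$-th wave consists of a pulse close to $\psi_+$ with $n$ broad humps of alternating sign ahead of it, each resembling $\psi_-$.

### A. The slow manifold

Set

$$\psi=A_+e^{-i\theta_+}(p+iq),\quad \xi=A_+(x-Vt),\quad v=\frac V{A_+},\quad \kappa=\frac{A_-}{A_+},\quad k=\kappa^2,\quad\beta=1+\gamma^2.$$

The traveling-wave equation becomes

$$\begin{aligned}p''&=p-2(p^2+q^2)p+\gamma(1+k)q-vq',\\ q''&=kq-2(p^2+q^2)q+vp'.\end{aligned} \tag{5}$$

It is invariant under $(p,q)\to-(p,q)$ and under $(\xi,v)\to(-\xi,-v)$. For $v=0$ and every $k$, it has the solution $(\phi,0)$.

At $k=v=0$ the origin has eigenvalues $\pm1,0,0$. The center manifold theorem with parameters [18] gives a two-dimensional local invariant manifold $\mathcal M$,

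$$p=\Pi(q,r;k,v),\qquad p'=\Pi_1(q,r;k,v),\qquad r=q'.$$

It can be chosen to respect both symmetries and to have any prescribed finite smoothness. Its tangent plane at $k=v=0$ is $p=-\gamma q$, $p'=-\gamma r$. The flow on it is

$$q'=r,\qquad r'=f(q,r;k,v)=kq-2(\Pi^2+q^2)q+v\Pi_1. \tag{6}$$

We also use the three-dimensional center-stable and center-unstable manifolds, which are smoothly foliated over $\mathcal M$ [18]. An orbit in either one approaches a *base orbit* in $\mathcal M$ exponentially, forward or backward respectively, provided the base orbit stays near the origin. The same convergence holds for derivatives with respect to initial data and parameters.

From now on $0<v\le\kappa^2$. In the variables

$$q=\kappa Q/\sqrt\beta,\qquad r=\kappa^2R/\sqrt\beta,\qquad s=\kappa\xi,$$

Eq. (6) reads

$$Q_s=R,\qquad R_s=Q-2Q^3+O(\kappa). \tag{7}$$

The remainder is $O(\kappa)$ in $C^1$ on bounded sets and vanishes at the origin. Thus the origin is a saddle. Its local unstable curve is a graph $r=r^u(q)$ over $|q|\le\mathrm{const}\cdot\kappa$, with slope at most $2\kappa$, and depends continuously on $v$.

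### B. Passage through the narrow soliton

Fix a large $T$. We seek a solution of (5) near $(\phi,0)$ on $[-T,T]$ satisfying four scalar conditions:

- $p'(0)=0$;
- at $T$ it lies in the center-stable manifold, over some base point $(q_+,r_+)$;
- at $-T$ it lies in the center-unstable manifold, over some base point $(q_-,r_-)$;
- the value of $r_-$ is prescribed.

Linearize this problem at $r_-=k=v=0$, allowing a variation $v_1$ of $v$. The variation $(p_1,q_1)$ grows at most linearly at both ends and satisfies

$$q_1''+2\phi^2q_1=v_1\phi',\qquad L_1p_1=-\gamma q_1,\qquad p_1'(0)=0. \tag{8}$$

The variations of $r_\pm$ are $q_1'(\pm\infty)$, because the linearized base flow is $q''=0$.

Suppose $v_1=0$ and $q_1'(-\infty)=0$. The homogeneous solutions of the first equation are $\tanh\xi$ and $\xi\tanh\xi-1$, so $q_1$ is a multiple of $\tanh\xi$. Since $\gamma>0$, the second equation requires $\int\phi'q_1=0$. But

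$$\int\phi'\tanh\xi\,d\xi=-\frac\pi2,$$

so $q_1=0$. Then $p_1$ is a multiple of $\phi'$, and $p_1'(0)=0$ forces $p_1=0$.

The implicit function theorem therefore gives a solution depending smoothly on $(r_-,k,v)$. Both base points vanish when $r_-=v=0$, for every small $k$. Multiplying the first equation in (8) by $\tanh\xi$ and integrating gives $q_1'(+\infty)+q_1'(-\infty)=-\pi v_1/2$. Hence

$$q_\pm=O(|r_-|+v),\qquad r_+=-r_--\frac\pi2v+O\big((|r_-|+v)(|r_-|+v+k)\big).$$

To obtain decay as $\xi\to-\infty$, impose $r_-=r^u(q_-(r_-,k,v))$. The right-hand side is a contraction of $|r_-|\le v$, and its fixed point is $O(\kappa v)$. For each $v$ we have thus selected one solution that decays on the left. It depends continuously on $v$, and

$$q_+=O(v),\qquad r_+=-\frac\pi2v\,(1+O(\kappa)). \tag{9}$$

It is a localized wave if the orbit of (6) through this point tends to the origin.

### C. A Lyapunov function

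At $v=0$ the symmetries make $\Pi$ odd in $q$ and even in $r$. By Whitney's theorem on even functions [19],

$$\Pi^2+q^2=q^2b(q^2,r^2,k),\qquad b(0,0,0)=\beta,$$

where $b$ extends, with as many derivatives as we need, to a full neighborhood of zero.

Let $E_0(X,Y)$ be the value at $X=0$ of the solution of $dY/dX=k-2Xb(X,Y,k)$ through $(X,Y)$. Then $E_0(q^2,r^2)$ is a first integral of (6) for $v=0$. For $v\neq0$,

$$\frac{dE_0}{d\xi}=vr\,m(q,r),\qquad m=2\,\partial_YE_0\,\frac{f(q,r;k,v)-f(q,r;k,0)}{v}.$$

The function $m$ is smooth, and $\partial_rm=-2\gamma$ at $q=r=k=v=0$. Also $m(q,0)=O(vq)$, because $f(q,0;k,v)$ is odd in $q$ and even in $v$. Define

$$E=E_0-v\int_0^q m(\tilde q,0)\,d\tilde q.$$

Then

$$E=r^2-kq^2+\beta q^4+O\big(q^4(k+q^2+r^2)+v^2q^2\big),$$

$$\frac{dE}{d\xi}=vr\,[m(q,r)-m(q,0)]=-2\gamma vr^2\big(1+O(k+v+|q|+|r|)\big).$$

On bounded sets of the $(Q,R)$-plane, $e=\beta E/\kappa^4$ therefore satisfies

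$$e=R^2-Q^2+Q^4+O(\kappa^2Q^2),\qquad e_s=-\frac{2\gamma v}{\kappa}R^2(1+O(\kappa)). \tag{10}$$

### D. Selection of the velocity

Restrict to $v\le\vartheta\kappa^2$ with $\vartheta$ small. Below, $o(1)$ tends to zero as $(\vartheta,\kappa)\to0$, uniformly in $v$.

At the point (9), $Q=O(\kappa|R|)$. Moving along the orbit by $O(\kappa)$ in $s$, we may start it at $s=0$ with

$$Q=0,\qquad e=e_0=\frac{\pi^2\beta v^2}{4\kappa^4}(1+O(\kappa)).$$

By (10) and LaSalle's principle, the orbit stays bounded and tends to one of the three equilibria of (7). The two nonzero equilibria have $e<0$. Thus either $e$ becomes negative or the orbit tends to the origin.

Let $\mathcal Z(v)$ be the number of zeros of $Q$ on $s\ge0$. These zeros are simple, and $e=R^2>0$ at each of them. While $e\ge0$, the variable $R$ can vanish only where $|Q|=1+o(1)$, and every such point is a strict maximum of $|Q|$.

Between consecutive zeros the orbit therefore makes exactly one hump, over which

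$$\int R^2ds=2\int_0^1Q\sqrt{1-Q^2}\,dQ+o(1)=\frac23+o(1).$$

Each hump lowers $e$ by $\Delta(1+o(1))$, where $\Delta=4\gamma v/(3\kappa)$. After the last zero, $e$ falls to zero within at most one more hump. That hump is complete if the orbit tends to the origin. Since

$$\frac{e_0}{\Delta}=\frac v{v_*}(1+O(\kappa)),\qquad v_*=\frac{16\gamma\kappa^3}{3\pi^2\beta},$$

we obtain

$$(1-o(1))(\mathcal Z(v)-1)\le \frac v{v_*}\le(1+o(1))\mathcal Z(v). \tag{11}$$

For an orbit tending to the origin, $v/v_*=(1+o(1))\mathcal Z(v)$.

Take an integer $1\le n\le\vartheta\kappa^2/(2v_*)$. By (11), $\mathcal Z(v_*/2)=1$ and $\mathcal Z(\vartheta\kappa^2)>n$. Simple zeros persist, so $\mathcal Z$ is lower semicontinuous. Hence there is a largest $v_n\in[v_*/2,\vartheta\kappa^2]$ with $\mathcal Z(v_n)\le n$, and $v_n<\vartheta\kappa^2$.

If $e$ became negative on the orbit with $v=v_n$, then $\mathcal Z$ would be constant near $v_n$, contradicting maximality. This orbit therefore tends to the origin.

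At a sufficiently late time it has $e<\Delta/2$, and so do the orbits with nearby $v$. Those orbits can have at most one further zero, since two would enclose a complete hump. For $v$ slightly above $v_n$ we get

$$n+1\le\mathcal Z(v)\le\mathcal Z(v_n)+1.$$

Thus $\mathcal Z(v_n)=n$. The $v_n$ are consequently distinct, and $v_n=nv_*(1+o(1))$.

Finally, $V_n=A_+v_n$, $\kappa=A_-/A_+$ and $A_+^2\to2$, which gives (4). The allowed range of $n$ is proportional to $1/\kappa$. The decay is exponential because the origin of (5) is hyperbolic. This proves Theorem 1.

## IV. Stable traveling complexes

We consider Eq. (2) in two regimes, each with a small parameter $\epsilon>0$.

**(A) Weak losses only.** Here $(\gamma,c,g)=\epsilon(\gamma_1,c_1,g_1)$, with $\gamma_1>0$, $g_1\le0$ and $c_1+g_1>3\gamma_1$. This includes diffusion alone, $g=0$.

**(B) Arbitrary damping.** Here $\gamma>0$ is fixed and $(c,g)=\epsilon(c_1,g_1)$, with $g_1>2c_1>0$.

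**Theorem 2.** *In either regime, fix a sufficiently small $\epsilon>0$. The standing soliton has a fold at*

$$h_*=\gamma+\frac c3-\frac{2g}3+O(\epsilon^2). \tag{12}$$

*Let $N\ge3$ and $K\ge1$. For every $h>h_*$ sufficiently close to $h_*$, Eq. (2) has at least $K$ asymptotically stable traveling $N$-soliton complexes, inequivalent under the symmetries of the equation. Their velocities satisfy*

$$C^{-1}|h-h_*|^{3/2}\le|V|\le C|h-h_*|^{3/2},$$

*with $C$ independent of $h$. In regime (B), the same holds for $h<h_*$ close to $h_*$, and at $h=h_*$ there are infinitely many asymptotically stable $N$-soliton complexes with $V\ne0$.*

Here an $N$-soliton complex is a profile close in $H^2$ to a sum of $N$ widely separated copies of the soliton at the fold. In this section we derive the theorem from three conditions on that soliton. The coefficients $\gamma,c,g$ stay fixed, and constants may depend on them and on $N$ and $K$.

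### A. Drift criterion

Write Eq. (2) as

$$\psi_t=\mathcal F(\psi,h)=(c+i)\psi''-(\gamma+i)\psi+hB\psi+\mathcal N(\psi),$$

where $B\psi=-i\overline\psi$ and $\mathcal N(\psi)=(g+2i)|\psi|^2\psi$. The linear stationary equation is $\psi''=S^2\psi$, with

$$S^2\psi=\frac{(\gamma+i)\psi+ih\overline\psi}{c+i}.$$

This real $2\times2$ matrix has eigenvalues

$$\frac{1+\gamma c\pm\sqrt{h^2(1+c^2)-(c-\gamma)^2}}{1+c^2}.$$

We take $S$ to be its principal square root. Let $\eta=9/10$ and $H^2_\eta=\{w:w\cosh\eta x\in H^2\}$.

**(C1) A fold with oscillatory tails.** There is a smooth curve $(U_a,h(a))\in H^2_\eta\times\mathbb R$ of even stationary solutions, with

$$h(a)=h_*+h_2a^2+O(a^3),\qquad h_2>0,\qquad\Phi=\partial_aU_a|_{a=0}\neq0.$$

Moreover $h_*^2(1+c^2)<(c-\gamma)^2$, and the eigenvalues $\alpha\pm i\omega$ ($\omega>0$) of $S=S(h_*)$ satisfy $|\alpha-1|<1/50$.

The inequality on $h_*$ implies $h_*<h_c$. Put $\mathcal L_a=\mathcal F_\psi(U_a,h(a))$. Since $\eta<\alpha$, this operator and its adjoint are Fredholm of index zero with or without the weight, and the weight does not change their kernels. Both $U_0'$ and $\Phi$ are null vectors of $\mathcal L_0$.

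**(C2) No other critical spectrum.** The only spectrum of $\mathcal L_0$ in $\operatorname{Re}\lambda\ge0$ is the eigenvalue zero, of algebraic multiplicity two. The even null vector $Y$ of $\mathcal L_0^*$ satisfies $\langle Y,BU_0\rangle\ne0$.

Let $Z_a$ be the odd null vector of $\mathcal L_a^*$. Normalize $Z_a$ and $Y$, and rescale $a$ by a nonzero factor, so that

$$\langle Z_a,-U_a'\rangle=1,\qquad\langle Y,\Phi\rangle=1,\qquad h_2\langle Y,BU_0\rangle=1. \tag{13}$$

With $S_a=S(h(a))$, define vectors $u_a,z_a,y\in\mathbb R^2$ by

$$u_a=\tfrac12S_a^{-1}\int e^{-S_ax}(c+i)^{-1}\mathcal N(U_a)\,dx,$$

$$z_a\cdot w=\langle Z_a,\mathcal N'(U_a)e^{S_ax}w\rangle,\qquad y\cdot w=\langle Y,\mathcal N'(U_0)e^{Sx}w\rangle\qquad(w\in\mathbb R^2).$$

Representing $U_a$ by the Green function $\frac12S_a^{-1}e^{-S_a|x|}$ gives

$$U_a(x)=e^{S_ax}u_a+O(e^{2\eta x}),\qquad x\in\mathbb R, \tag{14}$$

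and this formula can be differentiated in $x$. Write $u=u_0$ and $z=z_0$, and let a dot denote $\partial_a$ at $a=0$.

**(C3) Nonreciprocal interaction.** We have $u\ne0$, $\det(y,z)\ne0$ and $\rho_1\ne\rho_2$, where

$$\rho_1=\frac{\det(z,\dot z)}{\det(z,S^Tz)},\qquad\rho_2=\frac{\det(u,\dot u)}{\det(u,Su)}.$$

The denominators are nonzero because $S$ has no real eigenvector. Condition (C3) does not depend on the normalizations (13).

A neighbor at distance $L$ will act on the position and amplitude of a soliton through

$$F(a,a',L)=z_a\cdot e^{-SL}u_{a'},\qquad G(L)=y\cdot e^{-SL}u.$$

The function $F(0,0,L)$ is a nonzero damped sinusoid. Its zeros with positive slope are $\ell_m=\ell_0+2\pi m/\omega$. Since $e^{-2\pi S/\omega}=\tau I$ with $\tau=e^{-2\pi\alpha/\omega}$,

$$\partial_LF(0,0,\ell_m)=F_0e^{-\alpha\ell_m},\qquad G(\ell_m)=G_0e^{-\alpha\ell_m},$$

where $F_0>0$. Also $G_0\ne0$, because $y$ and $z$ are independent.

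The vectors $\dot z-\rho_1S^Tz$ and $\dot u-\rho_2Su$ are parallel to $z$ and $u$ respectively. At $(0,0,\ell_m)$ it follows that

$$\partial_aF=-\rho_1\partial_LF,\qquad\partial_{a'}F=-\rho_2\partial_LF. \tag{15}$$

### B. Reduction to finitely many equations

Fix an integer $n\ge1$, take $m$ large, and put $\delta^2=e^{-\alpha\ell_m}$. Place solitons at $X_1=0<X_2<\dots<X_N$, with gaps

$$X_2-X_1=\ell_{m+n}+\delta l_1,\qquad X_{j+1}-X_j=\ell_m+\delta l_j\quad(2\le j<N).$$

The relative strengths of the bonds are

$$t_1=t=\tau^n,\qquad t_2=\dots=t_{N-1}=1,\qquad t_0=t_N=0.$$

Set

$$a_j=\delta b_j,\qquad h=h_*+h_2\delta^2\mu,\qquad V=F_0\delta^3\nu.$$

All estimates below are uniform for bounded $(b,l,\nu,\mu)$.

For $1\le j\le N$, let $U_j,Z_j,\Phi_j,Y_j,\mathcal L_j$ denote $U_{a_j},Z_{a_j},\Phi,Y,\mathcal L_{a_j}$ translated to $X_j$. Put $\Psi=\sum U_j$. We list the $2N$ functions $-U_j',\Phi_j$ as $e_i$, and the functions $Z_j,Y_j$ as $f_i$.

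Each function centered at $X_j$ is bounded by a multiple of $\chi_j=e^{-\eta|x-X_j|}$. Put $\sigma=\delta^{7/4}$. Since $\eta>7\alpha/8$,

$$\|\chi_j\chi_k\|_{L^1\cap L^\infty}=O(\sigma^{|j-k|}). \tag{16}$$

If no index in $\chi_i\chi_j\chi_k\chi_l$ occurs more than twice, the product splits into two pairs with unequal indices. Its integral is then $O(\sigma^2)=o(\delta^3)$. We call this the *overlap rule*. By parity and (16), $\langle f_i,e_k\rangle$ is the identity matrix up to $O(\sigma)$.

For $\|W\|_{H^2}=O(\sigma)$, including $W=0$, let

$$\mathcal L=\mathcal F_\psi(\Psi+W,h)+V\partial_x.$$

By (16), $\mathcal L-\mathcal L_j$ and its adjoint map the functions centered at $X_j$ to functions of norm $O(\sigma)$. Therefore

$$\|\mathcal LU_j'\|+\|\mathcal L^*Z_j\|=O(\sigma),\qquad\|\mathcal L\Phi_j\|+\|\mathcal L^*Y_j\|=O(\delta). \tag{17}$$

Choose $\lambda_0>0$ so that zero is the only spectrum of $\mathcal L_0$ in $\operatorname{Re}\lambda\ge-\lambda_0$. We claim that, for $\lambda$ in a compact part of this half-plane and small $\delta$, the map

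$$(w,\zeta)\mapsto\Big((\mathcal L-\lambda)w-\sum\zeta_ie_i,\ \big(\langle w,f_i\rangle\big)_i\Big) \tag{18}$$

from $H^2\times\mathbb C^{2N}$ to $L^2\times\mathbb C^{2N}$ has a uniformly bounded inverse.

The map is Fredholm of index zero, so a uniform lower bound suffices. Suppose that $\delta\to0$, $\lambda\to\lambda_\infty$, $\|w\|_{H^2}+|\zeta|=1$, and the image tends to zero. Translate by $X_j$ and take a weak limit $w_\infty$. Then $w_\infty$ is orthogonal to $Z_0$ and $Y$, and $(\mathcal L_0-\lambda_\infty)w_\infty$ is a combination of $U_0'$ and $\Phi$.

Pairing with $Z_0$ and $Y$ shows that both coefficients vanish, and (C2) gives $w_\infty=0$. Thus $\zeta\to0$ and, by local compactness, $\mathcal N'(\Psi+W)w\to0$ in $L^2$. The remaining constant-coefficient operator is uniformly invertible, so $w\to0$ in $H^2$. This contradiction proves the claim.

The residual of $\Psi$ is

$$\mathcal F(\Psi,h)+V\Psi'=\sum_j(h-h(a_j))BU_j+\Big[\mathcal N(\Psi)-\sum_j\mathcal N(U_j)\Big]+V\Psi', \tag{19}$$

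and its norm is $O(\sigma)$. By (18) and the contraction principle, the problem

$$\mathcal F(\Psi+W,h)+V(\Psi+W)'=\sum\zeta_ie_i,\qquad\langle W,f_i\rangle=0 \tag{20}$$

has a solution with $\|W\|_{H^2}=O(\sigma)$, continuous in $(b,l,\nu)$. The profile $\Psi+W$ is a traveling wave exactly when the left-hand side of (20) is orthogonal to all $Z_j$ and $Y_j$.

By (17), the terms containing $W$ contribute $O(\sigma^2)$ to the pairing with $Z_j$, and $O(\delta\sigma)$ to the pairing with $Y_j$. Parity gives $\langle Z_j,BU_j\rangle=0$. By (16) and the overlap rule, the bracket in (19) can be replaced in both pairings by $\mathcal N'(U_j)(U_{j-1}+U_{j+1})$, with error $O(\sigma^2)$. Here and below, terms referring to a missing neighbor are omitted.

Now insert (14). Replacing $S_{a_k}$ by $S$ costs $O(\ell_m\delta^4)$, because $S_a=S+O(a^2)$. With $d_j=X_{j+1}-X_j$, the two pairings are

$$-V+F(a_j,a_{j+1},d_j)-F(a_j,a_{j-1},d_{j-1})+o(\delta^3)$$

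and

$$\delta^2(\mu-b_j^2)+G(d_j)+G(d_{j-1})+o(\delta^2).$$

The left neighbor enters with different signs because $Z_a$ is odd and $Y$ is even.

### C. The velocity of the complex

Divide the pairings by $F_0\delta^3$ and $\delta^2$ and use (15). As $\delta\to0$, the equations converge uniformly to

$$\nu=t_j(l_j-\rho_1b_j-\rho_2b_{j+1})-t_{j-1}(l_{j-1}-\rho_1b_j-\rho_2b_{j-1}), \tag{21}$$

$$b_j^2=\mu+G_0(t_{j-1}+t_j),\qquad j=1,\dots,N. \tag{22}$$

Let $\mu$ range over a compact set on which all right-hand sides of (22) are positive, and take the positive roots $b_j$. Summing (21) determines $\nu$:

$$N\nu=(\rho_1-\rho_2)\sum_{j=1}^{N-1}t_j(b_{j+1}-b_j).$$

The first $N-1$ equations in (21) then determine the $l_j$ successively. This zero of the limiting system is nondegenerate. By Brouwer degree, the exact system has a zero within $o(1)$ of it.

For our choice of gaps the sum equals $t(b_2-b_1)+b_N-b_2$. Equation (22) gives

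$$b_2^2-b_1^2=G_0,\qquad b_2^2-b_N^2=G_0t,\qquad b_N^2-b_1^2=G_0(1-t).$$

The velocity of the exact wave is therefore

$$V=\left[\frac{F_0G_0^2(\rho_1-\rho_2)\,t(1-t)}{N(b_1+b_2)(b_2+b_N)(b_1+b_N)}+o(1)\right]\delta^3. \tag{23}$$

By (C3), it is nonzero for small $\delta$.

Given $h>h_*$ close to $h_*$, choose $m$ so that $3|G_0|\le\mu\le3|G_0|/\tau$. This is possible because increasing $m$ by one multiplies $\delta^2$ by $\tau$. Then $\delta^2$ is comparable to $h-h_*$. The choices $n=1,\dots,K$ give inequivalent waves, since $d_1-d_2=2\pi n/\omega+o(1)$.

If $G_0>0$, we can also treat $h<h_*$ by arranging $-G_0t/2\le\mu\le-\tau G_0t/2$. At $h=h_*$ we take $\mu=0$ and any large $m$, which gives infinitely many waves.

### D. Stability

Now let $\mathcal L$ be the linearization about the exact wave. Since $c>0$, the operator $(c+i)\partial^2$ is sectorial, and the lower-order coefficients of $\mathcal L$ are uniformly bounded. The spectrum in $\operatorname{Re}\lambda\ge-\lambda_0$ thus lies in a fixed compact set, where (18) applies.

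For $\mathbf s\in\mathbb C^{2N}$, there is a unique $w=\sum s_ke_k+w_\perp$ with $\langle w_\perp,f_i\rangle=0$ such that

$$(\mathcal L-\lambda)w=\sum_i(M(\lambda)\mathbf s)_i\,e_i .$$

This defines an analytic matrix $M(\lambda)$. The spectrum of $\mathcal L$ in the region consists of the zeros of $\det M$, and their orders are the algebraic multiplicities [20].

By (18), $\|w_\perp\|\le C\sum|s_k|\,\|\mathcal Le_k\|$. Pairing with $f_i$ gives

$$\sum_j\langle f_i,e_j\rangle(M+\lambda I)_{jk}=\langle f_i,\mathcal Le_k\rangle+O\big(\|\mathcal L^*f_i\|\,\|\mathcal Le_k\|\big). \tag{24}$$

The entries mixing positions and amplitudes are $O(\sigma)$ by (17).

For the amplitude entries, differentiate $\mathcal F(U_a,h(a))=0$ to get $\mathcal L_a\partial_aU_a=-h'(a)BU_a$. Since $\mathcal L_a^*Y$ and $\partial_aU_a-\Phi$ are both $O(a)$, Eq. (13) gives $\langle Y,\mathcal L_a\Phi\rangle=-2a+O(a^2)$. Thus $\langle Y_j,\mathcal L\Phi_j\rangle=-2a_j+O(\sigma)$. The off-diagonal amplitude entries are $O(\sigma)$.

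For the position entries with $k\ne j$, use $\mathcal L_kU_k'=0$ and the overlap rule:

$$\langle Z_j,\mathcal L(-U_k')\rangle=-\langle Z_j,\mathcal N'(U_j)U_k'\rangle+O(\sigma^2).$$

By (14), this equals $F_0\delta^2t_j+o(\delta^2)$ for $k=j+1$, and $F_0\delta^2t_{j-1}+o(\delta^2)$ for $k=j-1$. For more distant $k$ it is $O(\sigma^2)$.

Translation invariance, $\mathcal L(\Psi+W)'=0$, determines the diagonal entries, since

$$\sum_k\langle Z_j,\mathcal L(-U_k')\rangle=\langle\mathcal L^*Z_j,W'\rangle=O(\sigma^2).$$

Let $\mathcal T$ be the symmetric matrix of the quadratic form $\sum t_j(s_{j+1}-s_j)^2$ on $\mathbb R^N$. It has a simple zero eigenvalue, and its other eigenvalues are positive. Equation (24) now yields

$$M(\lambda)=\begin{pmatrix}-F_0\delta^2\mathcal T-\lambda+o(\delta^2)&O(\sigma)\\ O(\sigma)&-2\delta\operatorname{diag}(b_j)-\lambda+o(\delta)\end{pmatrix}.$$

Let $2k_0$ be the least positive eigenvalue of $F_0\mathcal T$. For $\operatorname{Re}\lambda\ge-k_0\delta^2$, the lower right block has an inverse of size $O(1/\delta)$, because all $b_j>0$. Eliminating it changes the upper left block by $O(\sigma^2/\delta)=o(\delta^2)$.

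The resulting matrix $-F_0\delta^2\mathcal T-\lambda+o(\delta^2)$ is invertible in this half-plane outside the disk $|\lambda|<k_0\delta^2/2$. By Rouché's theorem, its determinant has exactly one zero in the disk, counted with multiplicity. That zero must be the translation eigenvalue $\lambda=0$.

By the criterion of Section II, the wave is asymptotically stable.

## V. Verification of the drift criterion

To finish the proof of Theorem 2, we check (C1)–(C3) in both regimes and show that $G_0>0$ in regime (B).

### A. The fold

Use coordinates $\psi=e^{-i\pi/4}(p+iq)$, in which $B(p,q)=(p,-q)$. Let $\gamma_0=0$ in regime (A) and $\gamma_0=\gamma$ in regime (B). At $\epsilon=0$ and $h=\gamma_0$, the soliton $(\phi,0)$ has the linearization

$$\mathcal A_{\gamma_0}(p,q)=(L_0q,\,-L_1p-2\gamma_0q).$$

The kernel of its adjoint is spanned by one even and one odd vector,

$$Y=(\phi,0),\qquad Z=(\gamma_0x\phi,\,-\phi'). \tag{25}$$

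In this section we leave these vectors unnormalized. Note that $\langle Y,B(\phi,0)\rangle=2$.

In regime (A), put $h=\epsilon h_1$ and $\psi=e^{-i\theta}(\phi+w)$, with $w\in H^2_\eta$ even and orthogonal to $i\phi$. Lyapunov–Schmidt reduction gives a smooth $w=O(\epsilon)$. The remaining equation is the projection on $e^{-i\theta}\phi$. After division by $2\epsilon$, it reads

$$h_1\sin2\theta-\gamma_1-\frac{c_1}3+\frac{2g_1}3+O(\epsilon)=0,$$

with a smooth remainder. Thus $h_1$, as a function of $\theta$, has a nondegenerate minimum at $\theta=\pi/4+O(\epsilon)$.

In regime (B), the solutions at $\epsilon=0$ form the curve

$$e^{-i\theta}A\operatorname{sech}Ax,\qquad A^2=1+\gamma\cot2\theta,\qquad h=\gamma/\sin2\theta .$$

At $\theta=\pi/4$ the derivative $(\mathcal F_\psi,\mathcal F_h)$ maps onto the even weighted functions, because $\langle Y,B(\phi,0)\rangle\ne0$. The curve and the nondegenerate minimum of $h$ therefore persist smoothly for small $\epsilon$.

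In both regimes, let $a$ be the parameter $\theta$ measured from the minimum. At the fold, $(p,q)=(\phi,0)+O(\epsilon)$. Pairing the stationary equation with $U_0$ gives

$$h_*\int(p^2-q^2)=\gamma\|U_0\|^2+c\|U_0'\|^2-g\int|U_0|^4.$$

Since $\int\phi^2=2$, $\int\phi'^2=2/3$ and $\int\phi^4=4/3$, this proves (12).

The inequality $h_*\sqrt{1+c^2}<|c-\gamma|$ now follows from $c_1+g_1>3\gamma_1$ in regime (A), and from $g_1>2c_1$ in regime (B). As $\epsilon\to0$,

$$S\to\begin{pmatrix}1&\gamma_0\\0&1\end{pmatrix}, \tag{26}$$

so $\alpha\to1$. This proves (C1).

The odd kernel of $\mathcal L_a^*$ and the even kernel of $\mathcal L_0^*$ remain nontrivial for $\epsilon>0$, because $U_a'$ and $\Phi$ remain null vectors. They are one-dimensional at $\epsilon=0$. Hence they stay one-dimensional and have smooth generators extending (25). In particular, $\langle Y,BU_0\rangle\to2$.

### B. The tails

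The vectors $u_a,z_a,y$ are smooth up to $\epsilon=0$. At that point, $\mathcal N'(U_0)(p,q)=(-2\phi^2q,\,6\phi^2p)$. Using $\int\phi^3e^x dx=2$, we find

$$u=(2,0),\qquad\det(u,\dot u)=-4,\qquad y=(0,-4),\qquad z\cdot(1,0)=4.$$

Thus $\det(y,z)\to16$, and it remains to compare $\rho_1$ and $\rho_2$.

For $\epsilon>0$, the quadratic forms $\det(w,Sw)$ and $\det(w,S^Tw)$ are definite. Their traces are $S_{21}-S_{12}$ and $S_{12}-S_{21}$, so their signs are opposite.

In regime (A), phase invariance at $\epsilon=0$ gives $z_a=4e^{-ia}$, so $\det(z,\dot z)\to-16$. The numerators of $\rho_1$ and $\rho_2$ have the same sign and the denominators have opposite signs. Hence $\rho_1\ne\rho_2$.

In regime (B), Eq. (26) gives $\det(z,S^Tz)\to16\gamma$ and $\det(u,Su)\to0$. Thus $\rho_1$ stays bounded while $|\rho_2|\to\infty$. This proves (C3) in both regimes.

We next find the sign of $G_0$ in regime (B). Since $\langle Z,-U_0'\rangle\to\gamma>0$ and $\langle Y,BU_0\rangle>0$, the normalization (13) multiplies $Z$ and $Y$ by positive factors.

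Let $w(L)=e^{-SL}u$. Because $S_{21}-S_{12}\to-\gamma$, we have $\det(w,w')=-\det(w,Sw)>0$. At $\ell_m$ we have $z\cdot w=0$ and $z\cdot w'>0$, so $w$ is a positive multiple of $-Jz$. Then $y\cdot w$ has the sign of $\det(y,z)$, and $G_0>0$.

### C. The spectrum

As $\epsilon\to0$, $\mathcal L_0\to\mathcal A_{\gamma_0}$ in norm as operators from $H^2$ to $L^2$. Regular perturbation theory therefore applies on compact sets away from the essential spectrum of the limit.

Consider regime (B) first. Suppose $\mathcal A_\gamma$ had an eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ and eigenfunction $(p,q)$. Following [2], put $\Lambda^2=\lambda(\lambda+2\gamma)$. Then $(p,\Lambda q/\lambda)$ would be an eigenfunction of $\mathcal A$ with eigenvalue $\Lambda\neq0$, which is impossible.

The kernel of $\mathcal A_\gamma$ is spanned by $(\phi',0)$ and $(\gamma(x\phi)',\phi)$. Their products with $Z$ and $Y$ are $-\gamma$ and $\gamma$, so zero has algebraic multiplicity two. For small $\epsilon$, the null vectors $U_0'$ and $\Phi$ thus account for all the spectrum in any fixed bounded part of $\operatorname{Re}\lambda\ge0$.

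To treat regime (A) and large eigenvalues, write

$$\mathcal L_0=-J\mathcal H+c\partial^2-\gamma+g\mathcal Q,\qquad\mathcal H=-\partial^2+1+h_*\mathcal C-2\mathcal Q, \tag{27}$$

where $\mathcal Qw=|U_0|^2w+2(U_0\cdot w)U_0$. Both $\mathcal H$ and $\mathcal Q$ are symmetric.

In regime (A), each parity class has two eigenvalues near zero. One is exactly zero, so the other is the trace of $\mathcal L_0$ on the two-dimensional spectral subspace.

By (3), the unperturbed subspace has the basis $(p_1,0),(0,q_1)$. Here $(p_1,q_1)=((x\phi)',\phi)$ in the even class and $(\phi',x\phi)$ in the odd class. The dual basis is $(q_1,0),(0,p_1)$, divided by $\langle p_1,q_1\rangle$. A symmetric change in $\mathcal H$ contributes nothing to the first-order trace, which therefore equals

$$\frac{\langle q_1,(2c\partial^2-2\gamma+4g\phi^2)p_1\rangle}{\langle q_1,p_1\rangle}.$$

Evaluating the integrals, we obtain

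$$\lambda_{\rm even}=-2\gamma-2c+4g+O(\epsilon^2),\qquad\lambda_{\rm odd}=-2\gamma-2c+\tfrac43g+O(\epsilon^2).$$

Both are negative.

If (C2) failed along a sequence $\epsilon\to0$, there would now be eigenvalues with $\operatorname{Re}\lambda\ge0$ that stay away from zero in regime (A), or tend to infinity in regime (B). Normalize the eigenfunctions by $\|w\|^2+\|w'\|^2=1$ and pass to a subsequence.

If $|\lambda|\to\infty$, pairing the eigenvalue equation with $w$ gives $\|w\|\to0$. Otherwise we are in regime (A) and $\lambda$ has a nonzero limit. The weak $H^1$ limit of $w$ then vanishes, because $\mathcal A$ has no nonzero eigenvalue. In either case,

$$\|\mathcal Qw\|\to0,\qquad h_*\|w\|^2\to0,\qquad\langle w,\mathcal Hw\rangle\to1 .$$

Pair the eigenvalue equation with $\mathcal Hw$ and take real parts. The skew term in (27) drops out, leaving

$$(\operatorname{Re}\lambda+\gamma)\langle w,\mathcal Hw\rangle=\operatorname{Re}\langle cw''+g\mathcal Qw,\mathcal Hw\rangle .$$

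The right-hand side is at most

$$-c\|w''\|^2+ch_*+C\epsilon\|\mathcal Qw\|(\|w''\|+1)\le ch_*+C'\epsilon\|\mathcal Qw\|.$$

This is $o(\gamma)$ in both regimes, whereas the left-hand side is at least $\gamma(1-o(1))$. The contradiction proves (C2) and completes the proof of Theorem 2.

## VI. Conclusions

No amount of linear damping rules out uniform motion in Eq. (1). Near $h_c$, a narrow soliton can travel with a long train of broad ones, at a speed approximately proportional to their number.

Stable motion is possible in the weakly perturbed equation (2), as anticipated in [3]. For weak damping, diffusion alone is enough. For any damping, arbitrarily weak diffusion and cubic gain are enough. Oscillatory tails lock the solitons at unequal distances, and these distances give them unequal amplitudes. The forces between them then fail to cancel, which produces the velocity (23). The stable complexes are widely spaced and slow, and they are not obtained by continuing the unstable branches of [3].

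We have not determined the stability of the waves in Theorem 1. We expect them to be unstable, since they contain $\psi_-$ solitons. Whether Eq. (1) itself has a stable traveling soliton remains open.
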